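\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bs}{\backslash}
\newcommand{\tN}{\widetilde N}
\renewcommand{\phi}{\varphi}
\newcommand{\CovSpec}{\operatorname{CovSpec}}
\newcommand{\Jump}{\operatorname{Jump}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Jump equivalence and the covering spectra of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Smit, Gornet and Sutton proved an analogue of Sunada's theorem for the
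covering spectrum. One half of it says that if a finite group acts freely on a
closed manifold of dimension at least three, and two subgroups give quotients
with equal covering spectra for all invariant metrics, then the subgroups are
jump equivalent. They left the case of surfaces open. We show that the
implication fails over every closed surface of negative Euler characteristic,
and over no other closed manifold. Such a surface has arbitrarily many finite
coverings whose covering spectra agree for every metric, although no two of
them are even Kronecker equivalent. The proof rests on a lower bound, uniform
in the metric, for the length of a loop that crosses many of its deck
translates. We also give a form of their theorem that does not require simple
connectivity. When the base is negatively curved of dimension at least three,
or is a surface whose genus is large compared with the group, equality of the
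covering spectra for all metrics forces the subgroups to be conjugate.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric on a closed manifold $N$ lifts to all finite coverings of
$N$. For any geometric invariant one can therefore ask which pairs of coverings
it fails to distinguish, no matter how the metric on $N$ is chosen. For the
Laplace spectrum the answer is group theoretic. By the theorem of Sunada
\cite{Sunada} and its converse due to Pesce \cite{Pesce}, these are the pairs
with isomorphic permutation representations.

We consider this question for the \emph{covering spectrum} of Sormani and Wei
\cite{SW}. For a closed Riemannian manifold, take the normal subgroup of the
fundamental group generated by the loops of length less than $2\delta$. As
$\delta$ increases this subgroup grows in finitely many steps, and the covering
spectrum is the set of values of $\delta$ at which a step occurs.

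De Smit, Gornet and Sutton \cite{DGS1} found a condition on a pair of subgroups
of a finite deck group, called \emph{jump equivalence}, that governs this
invariant. It is sufficient for equality of the covering spectra when the
common covering is simply connected, and it is necessary in dimension at least
three. For the necessity they represent finitely many free homotopy classes by
disjoint embedded circles and prescribe the lengths of these circles. That
cannot be done on a surface, and whether the condition is necessary in
dimension two was left open \cite[Section 2]{DGS1}. In their sequel
\cite{DGS2} they constructed isospectral surfaces with different covering
spectra from a particular pair of Schreier graphs, which does not decide this
question.

We show that the answer is negative, and we determine exactly over which
manifolds the necessity fails. Every closed surface $N$ of negative Euler
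characteristic has two finite coverings, one a threefold covering of the other,
that have the same covering spectrum for \emph{every} metric on $N$, although
some loop in $N$ has a closed lift to one of them and not to the other. In the
opposite direction, we show that over many other manifolds the covering spectra
determine a finite covering up to isomorphism.

It is instructive to compare this with what is known about simple closed
curves. Aougab, Lahn, Loving and Miller \cite{ALLM} proved that a finite
covering of a closed orientable hyperbolic surface is determined by the set of
curves that have a simple elevation to it. Our examples show that the covering
spectrum has no such rigidity. They are closer in spirit to the coverings of
Koberda and Santharoubane \cite{KS} and of Malestein and Putman \cite{MP},
whose homology is not generated by elevations of simple curves, though we do
not use those constructions.

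\section{Main results and overview}\label{Sec:Results}

Throughout, a finite group $G$ acts freely on a closed connected manifold $M$,
and $H$ and $H'$ are subgroups of $G$. We put $N=G\bs M$ and
$\Gamma=\pi_1(N)$, and we let $\phi\colon\Gamma\to G$ be the surjection with
kernel $\pi_1(M)$. The fundamental group of $H\bs M$ is
$\Gamma_H=\phi^{-1}(H)$. The $G$-invariant metrics on $M$ are the lifts of the
metrics on $N$.

\begin{dfn}[cf.\ {\cite[Sections 6 and 7]{DGS1}}]
Two subgroups $H,H'$ of a group, finite or not, are \emph{jump equivalent} if
\[
\langle H\cap S\rangle=\langle H\cap T\rangle\iff
\langle H'\cap S\rangle=\langle H'\cap T\rangle
\]
whenever $S$ and $T$ are unions of conjugacy classes of the group. They are
\emph{Kronecker equivalent} if they meet the same conjugacy classes.
\end{dfn}

Taking $S=\{1\}$ shows that jump equivalence implies Kronecker equivalence.
We wish to compare the following two conditions.
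\begin{enumerate}
\item[(J)] The subgroups $H$ and $H'$ are jump equivalent in $G$.
\item[(C)] We have $\CovSpec(H\bs M)=\CovSpec(H'\bs M)$ for all $G$-invariant
Riemannian metrics on $M$.
\end{enumerate}

\begin{thm}[de Smit, Gornet and Sutton {\cite[Theorem 2.2]{DGS1}}]
\label{thm:DGS}
If $\dim M\ge3$, then \textup{(C)} implies \textup{(J)}. If $M$ is simply
connected, then \textup{(J)} implies \textup{(C)}.
\end{thm}

Our main result gives the exact range of validity of the first statement.

\begin{thm}\label{thm:main}
For a closed connected manifold $N$ the following are equivalent:
\begin{enumerate}
\item condition \textup{(C)} implies condition \textup{(J)} for every connected
finite regular covering $M\to N$ and all subgroups $H,H'$ of its deck group;
\item $N$ is not a surface of negative Euler characteristic.
\end{enumerate}
\end{thm}

The larger part of the work lies in the construction of the counterexamples.

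\begin{thm}\label{thm:example}
Let $N$ be a closed connected surface, orientable or not, with $\chi(N)<0$, and
let $d>1$ be an odd integer. There is a connected finite regular covering
$M\to N$ whose deck group $G$ contains an element $w$ of order $d$ and an
element $h$ of order $4$, with $hwh^{-1}=w^{-1}$, such that the following
holds. For every Riemannian metric on $N$, the surfaces
\[
H_k\bs M,\qquad H_k=\langle w^{d/k},h\rangle,\qquad k\mid d,
\]
all have the same covering spectrum. Moreover, $H_1$ contains no non-trivial
normal subgroup of $G$.
\end{thm}

The group $H_k$ has order $4k$, and the largest odd order of one of its
elements is $k$. Hence the coverings $H_k\bs M$ have different degrees, and no
two of the $H_k$ are Kronecker equivalent. In particular (J) fails, and it
continues to fail if $M$ is replaced by any other regular covering of $N$
lying over these surfaces.

We next turn to the hypothesis of simple connectivity in
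Theorem~\ref{thm:DGS}. In dimension at least three it can be removed by posing
the group theoretic condition in $\Gamma$. This needs only a short addition to
the arguments of \cite{DGS1}.

\begin{thm}\label{thm:criterion}
If $\dim M\ge3$, then \textup{(C)} holds if and only if $\Gamma_H$ and
$\Gamma_{H'}$ are jump equivalent in $\Gamma$.
\end{thm}

For many manifolds, (C) turns out to be much stronger than (J).

\begin{thm}\label{thm:rigid}
In each of the following cases, \textup{(C)} holds if and only if $H$ and $H'$
are conjugate in $G$:
\begin{enumerate}
\item[(a)] $\dim N\ge3$, and $\Gamma$ is acylindrically hyperbolic and has no
non-trivial finite normal subgroup;
\item[(b)] $N$ is a circle or a surface with $\chi(N)\ge0$;
\item[(c)] $N$ is a surface with $\chi(N)\le -c(G)$, where $c(G)$ is a constant
depending only on $G$.
\end{enumerate}
\end{thm}

So for a given group $G$ there are only finitely many surfaces on which (C) can
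hold without (J). We do not have a group theoretic description of (C) on those
surfaces. Part (c) also shows that every non-conjugate pair satisfying Sunada's
condition gives isospectral surfaces with different covering spectra; one such
pair was treated in \cite{DGS2}.

The fundamental group of a closed negatively curved manifold is torsion-free
and non-elementary hyperbolic, so it satisfies the hypothesis on $\Gamma$ in
(a). Theorems \ref{thm:example} and \ref{thm:rigid} therefore give the
following.

\begin{cor}
Let $N$ be a closed connected manifold of dimension at least two that admits a
metric of negative sectional curvature. The connected finite coverings $X\to N$
are determined up to isomorphism by the functions $g\mapsto\CovSpec(X,g)$ on
the space of all metrics on $N$ if and only if $\dim N\ge3$.
\end{cor}

The idea behind Theorem~\ref{thm:example} is to separate three scales, for all
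metrics at once. The group $\pi_1(M)$ is generated by loops of the smallest
scale. The shortest loop in $N$ with monodromy $h$ is much longer than these,
and all loops with monodromy $w^j\ne1$ are much longer again. Since $H_k$ is
generated by conjugates of $h$, its covering spectrum is complete before any
loop of the third scale appears. In dimension three one could make such a loop
short by changing the metric near it. On a surface, intersection numbers
prevent this.

Section~\ref{Sec:Jumps} contains general facts about jumps and the proof of
Theorem~\ref{thm:criterion}. In Section~\ref{Sec:Long} we obtain the lower
bounds on lengths, and in Section~\ref{Sec:Example} we prove
Theorem~\ref{thm:example}. Sections \ref{Sec:Wreath} and \ref{Sec:Genus}
contain the proofs of Theorems \ref{thm:rigid} and \ref{thm:main}.

\section{The covering spectrum and the deck group}\label{Sec:Jumps}

In this section we recall how covering spectra are computed from $\Gamma$, and
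we derive some consequences that are not special to surfaces.

Let $g$ be a metric on $N$, and let $\Gamma$ act on the universal covering
$\tN$. The \emph{length} of $\gamma\in\Gamma$ is
$m_g(\gamma)=\min_{x\in\tN}\dist(x,\gamma x)$. If $\gamma$ lies in a subgroup
$\Lambda$, this is the length of a shortest loop in the corresponding free
homotopy class of $\Lambda\bs\tN$. The function $m_g$ is constant on conjugacy
classes, has closed discrete image, and satisfies
$m_g(\gamma^k)\le|k|m_g(\gamma)$ for $k\in\Z$. The same three properties hold
for the function on $G$ given by
\[
\lambda_g(x)=\min\{m_g(\gamma):\phi(\gamma)=x\}.
\]

Let $m$ be one of these two functions and let $\Lambda$ be a subgroup of its
domain. Put $\Fil^\delta\Lambda=\langle x\in\Lambda:m(x)<\delta\rangle$. A
number $\delta>0$ is a \emph{jump} of $\Lambda$ if some $x\in\Lambda$ with
$m(x)=\delta$ lies outside $\Fil^\delta\Lambda$. We write $\Jump(\Lambda)$ for
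the set of jumps. By \cite[Lemma 6.1]{DGS1}, a subgroup $\Lambda$ of finite
index in $\Gamma$ satisfies
\begin{equation}\label{eq:covspec}
\CovSpec(\Lambda\bs\tN)=\tfrac12\Jump(\Lambda).
\end{equation}

The next lemma says that $M$ behaves like a simply connected manifold as soon
as its fundamental group is generated at a small enough scale.

\begin{lem}\label{lem:scales}
Let $g$ be a metric on $N$ and let $R>0$. Suppose that $K=\ker\phi$ is generated
by elements of length at most $R$, and that $\lambda_g(x)>R$ for all
$x\in H-\{1\}$. Then $\Jump(\Gamma_H)=\Jump(K)\cup\Jump(H)$.
\end{lem}

\begin{proof}
Let $\delta\le R$. All elements of $\Gamma_H$ of length at most $\delta$ lie in
$K$, so $\delta$ is a jump of $\Gamma_H$ exactly when it is a jump of $K$, and
it is not a jump of $H$. Now let $\delta>R$. Then $\delta$ is not a jump of
$K$. The subgroups of $\Gamma_H$ generated by the elements with $m_g<\delta$
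and with $m_g\le\delta$ both contain $K$. Their images are the subgroups of $H$
generated by the elements with $\lambda_g<\delta$ and with
$\lambda_g\le\delta$. So $\delta$ is a jump of $\Gamma_H$ exactly when it is a
jump of $H$.
\end{proof}

A weak form of Kronecker equivalence does follow from (C) in every dimension.

\begin{prop}\label{prop:weak}
If \textup{(C)} holds, then $H$ is generated by those of its elements that are
conjugate in $G$ to an element of $H'$, and vice versa. In particular, if $H$
and $H'$ are normal in $G$, then $H=H'$.
\end{prop}

\begin{proof}
Let $\gamma,\gamma'\in\Gamma-\{1\}$, with $\gamma'$ not conjugate to
$\gamma^{\pm1}$. The metrics with $m_g(\gamma)\ne m_g(\gamma')$ form an open
set in the $C^\infty$ topology. To see that it is dense, suppose that
$m_g(\gamma)=m_g(\gamma')=L$. Let $\sigma$ be a shortest loop in the class of
$\gamma$, let $f\ge0$ be a smooth function vanishing exactly on the image of
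$\sigma$, and put $g_t=(1+tf)g$ for $t>0$. Then $m_{g_t}(\gamma)=L$. If also
$m_{g_t}(\gamma')=L$, then a $g_t$-shortest loop in the class of $\gamma'$ is a
closed $g$-geodesic of length $L$ contained in the image of $\sigma$. It is
then a reparametrization of $\sigma$ or of its inverse, a contradiction.

By Baire's theorem there is a metric for which elements of equal length are
conjugate up to inversion. The group $\Gamma_H$ is generated by its elements
whose length is a jump of $\Gamma_H$. By (C) each such length is also attained
in $\Gamma_{H'}$, so each of these generators is conjugate to an element of
$\Gamma_{H'}$. Now apply $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $\Gamma_H$ and $\Gamma_{H'}$ are jump equivalent, then (C) follows from
\eqref{eq:covspec} on taking $S=\{m_g<\delta\}$ and $T=\{m_g\le\delta\}$.

Suppose that they are not. Interchanging $H$ with $H'$ and $S$ with $T$ as
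needed, we find unions of conjugacy classes $S,T\subset\Gamma$ with
$\langle\Gamma_H\cap S\rangle=\langle\Gamma_H\cap T\rangle$, and an element
$t\in\Gamma_{H'}\cap T$ outside $\langle\Gamma_{H'}\cap S\rangle$. We may
assume that $S=S^{-1}$ and $1\notin S$. Let $Z$ be the set of conjugates of
$t^{\pm1}$. As $\Gamma_H$ has finite index, $\Gamma_H\cap Z$ is a finite union
of conjugacy classes of $\Gamma_H$. Hence there is a finite union
$S_0=S_0^{-1}\subset S$ of conjugacy classes of $\Gamma$ with
$\Gamma_H\cap Z\subset\langle\Gamma_H\cap S_0\rangle$. Note that $Z$ is
disjoint from $S_0\cup\{1\}$.

Since $\dim N\ge3$, the prescription theorem \cite[Theorem 5.1]{DGS1} gives a
metric $g$ with $m_g=3$ on $S_0$, with $m_g=4$ on $Z$, and with $m_g\ge5$ on
all other non-trivial elements. For this metric $4$ is a jump of $\Gamma_{H'}$
and not of $\Gamma_H$.
\end{proof}

\section{Homology classes that are long for every metric}\label{Sec:Long}

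The goal of this section is to find homology classes in finite coverings of a
surface that cannot be made short by any choice of metric on the base. In this
section and the next, $N$ is a closed connected surface with $e=-\chi(N)\ge1$.

We must first fix the scale of a metric. For $x\in\tN$ and $t>0$ put
\[
\Gamma(x,t)=\langle\gamma\in\Gamma:\dist(x,\gamma x)<t\rangle .
\]

\begin{dfn}
A metric on $N$ is \emph{normalized} if $\Gamma(x,1)\ne\Gamma$ for all
$x\in\tN$, and $\Gamma(x_0,2)=\Gamma$ for some $x_0\in\tN$.
\end{dfn}

Every metric has a constant multiple that is normalized. Indeed, the infimum of
all $t$ such that $\Gamma(x,t)=\Gamma$ for some $x$ is finite, and it is at
least the systole, so we can scale it to be $3/2$.

\begin{lem}\label{lem:rank}
For every metric on $N$, the group $\Gamma(x,t)$ is either equal to $\Gamma$ or
generated by $e+1$ elements.
\end{lem}

\begin{proof}
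Let $U\subset N$ be the open ball of radius $t/2$ about the image $\bar x$ of
$x$. A loop at $\bar x$ of length less than $t$ lies in $U$. Conversely, a
piecewise smooth loop at $\bar x$ in $U$ lies in the ball of radius
$t/2-\epsilon$ for some $\epsilon>0$. Cutting it into arcs shorter than
$\epsilon$ and joining their ends to $\bar x$, as in
\cite[Proposition 4.4]{DGS1}, we write it as a product of loops of length less
than $t$. So $\Gamma(x,t)$ is the image of $\pi_1(U,\bar x)$. Being finitely
generated, it is also the image of $\pi_1(Y,\bar x)$ for some compact connected
subsurface $Y\subset U$.

Add to $Y$ all complementary components that are discs; this does not change
the image of $\pi_1(Y,\bar x)$. If now $Y=N$, then $\Gamma(x,t)=\Gamma$.
Otherwise all complementary components have Euler characteristic at most $0$,
so $\chi(Y)\ge-e$. Then $\pi_1(Y)$ is free of rank $1-\chi(Y)\le e+1$.
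\end{proof}

For a group $\Lambda$ let $\Phi_n\Lambda$ be the characteristic subgroup
generated by all commutators and $n$th powers. Put
\[
\Theta=\Phi_4\Gamma,\qquad I=[\Gamma:\Theta],\qquad b=2+eI .
\]
We have $I=4^{e+2}$ if $N$ is orientable and $I=2\cdot4^{e+1}$ otherwise, so
$I\ge32$ and $b\ge34$. The surface $\Theta\bs\tN$ is orientable, and its first
Betti number is $b$. For $n\ge1$ put
\[
\Lambda_n=\Phi_n\Theta,\qquad \Sigma_n=\Lambda_n\bs\tN,\qquad
Q_n=\Gamma/\Lambda_n,\qquad A_n=\Theta/\Lambda_n\cong(\Z/n\Z)^b .
\]
Thus $\Sigma_1=\Theta\bs\tN$. The group $Q_n$ acts freely on the orientable
surface $\Sigma_n$, and its normal subgroup $A_n$ preserves the orientation.
The resulting action on $H_1(\Sigma_n)$ is the one induced by conjugation on
$\Lambda_n$. We denote the intersection pairing by a dot.

\begin{dfn}
A class $v\in H_1(\Sigma_n)$, with coefficients in $\Z$ or in a prime field
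$\F_\ell$, is \emph{spread} if $v\cdot qv\ne0$ for at least $n^b/8$ elements
$q\in A_n$.
\end{dfn}

A non-zero multiple of a spread class is spread. An integral class is spread if
its reduction modulo some prime is.

\begin{prop}\label{prop:long}
Give $\Sigma_n$ the lift of a normalized metric on $N$. If a loop $\sigma$ in
$\Sigma_n$ of length $L$ represents a spread class, then
$2L+1\ge\frac13n^{b/4}$.
\end{prop}

\begin{proof}
We first claim that for each $y\in\Sigma_n$,
\begin{equation}\label{eq:count}
\#\{q\in A_n:\dist(y,qy)<1\}\le n^{b/2}.
\end{equation}
Let $x\in\tN$ lie over $y$ and put $\Delta=\Gamma(x,1)$. Each $q$ counted in
\eqref{eq:count} is the image of an element of $\Delta\cap\Theta$. By
Lemma~\ref{lem:rank} the group $\Delta$ is generated by $e+1$ elements. It
cannot map onto $\Gamma/\Theta$, which has the quotient
$H_1(N;\F_2)\cong\F_2^{e+2}$. Hence $[\Delta:\Delta\cap\Theta]\le I/2$, and by
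Schreier's formula $\Delta\cap\Theta$ is generated by $1+eI/2=b/2$ elements.
Its image in $A_n$ thus has order at most $n^{b/2}$, as claimed.

Now take $k=\lfloor2L\rfloor+1$ equally spaced points $y_1,\dots,y_k$ on
$\sigma$. Every point of $\sigma$ is at distance less than $1/4$ from one of
them. If $\sigma$ meets $q\sigma$, then $\dist(y_i,qy_j)<1/2$ for some pair
$(i,j)$. If $q$ and $q'$ satisfy this for the same pair, then
$\dist(y_j,q^{-1}q'y_j)<1$. By \eqref{eq:count}, there are therefore at most
$k^2n^{b/2}$ elements $q\in A_n$ for which $\sigma$ meets $q\sigma$. Disjoint
loops have intersection number zero, so $k^2n^{b/2}\ge n^b/8$, and the
proposition follows.
\end{proof}

To produce spread classes we need a weak version of the Chevalley--Weil theorem
\cite{CW} that holds in every characteristic. The first step of its proof is
the uncertainty inequality for finite groups (cf.\ \cite{Meshulam}).

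\begin{lem}\label{lem:faithful}
Let a finite group $E$ act freely on a closed connected surface $\Sigma$, and
let $\xi\in\F_\ell[E]$ be a non-zero element with at most $r$ non-zero
coefficients. If $2-\chi(E\bs\Sigma)>2r$, then $\xi$ does not annihilate
$H_1(\Sigma;\F_\ell)$.
\end{lem}

\begin{proof}
The supports of the elements $\xi x$ with $x\in E$ cover $E$. Choose such
elements one after another, each with support not contained in the union of the
earlier supports, until $E$ is covered. They are linearly independent, so
$\dim\xi\F_\ell[E]\ge\#E/r$.

Give $E\bs\Sigma$ a cell structure with one vertex, one face and
$2-\chi(E\bs\Sigma)$ edges, and lift it to $\Sigma$. The chain groups
$C_0,C_1,C_2$ of $\Sigma$ are free $\F_\ell[E]$-modules of ranks $1$,
$2-\chi(E\bs\Sigma)$ and $1$. Hence $\dim\xi C_1>2\#E$. The space $Z_1$ of
cycles has codimension at most $\#E$ in $C_1$, so $\dim\xi Z_1>\#E$. The space
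of boundaries has dimension at most $\#E$, so it does not contain $\xi Z_1$.
\end{proof}

\begin{prop}\label{prop:spread}
Let $n>1$ be a power of a prime $p\ge5$, let $s\in Q_n$ have order $2$, and let
$\ell$ be a prime. For every $v_0\in H_1(\Sigma_n;\F_\ell)$ there is a class
$u\in H_1(\Sigma_n;\F_\ell)$ such that $v_0+(1-s)u$ is spread.
\end{prop}

\begin{proof}
As $A_n$ has odd order, $s\notin A_n$. Let $E=A_n\rtimes\langle s\rangle$. The
surface $E\bs\Sigma_n=\langle s\rangle\bs\Sigma_1$ has Euler characteristic
$-eI/2\le-16$. So Lemma~\ref{lem:faithful} applies with $r=8$, both to $E$
acting on $\Sigma_n$ and to $\langle s\rangle$ acting on $\Sigma_1$.

In particular, neither $1-s$ nor $1+s$ annihilates $H_1(\Sigma_1;\F_p)=A_p$,
which is a quotient of $A_n$. The two subgroups
$\{q\in A_n:sqs=q^{\pm1}\}$ are therefore proper, and so of index at least $5$.
At least $\frac35n^b$ elements $q\in A_n$ lie in neither. Fix such a $q$.

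Put $v(u)=v_0+(1-s)u$ and $f(u)=v(u)\cdot qv(u)$. Let $\epsilon=1$ if $s$
preserves the orientation of $\Sigma_n$, and $\epsilon=-1$ otherwise. The
pairing is alternating, and the adjoints of $q$ and $s$ are $q^{-1}$ and
$\epsilon s$. Hence for all classes $u,a,a'$ we have
\begin{align*}
f(u+a+a')&-f(u+a)-f(u+a')+f(u)\\
&=(1-s)a\cdot q(1-s)a'+(1-s)a'\cdot q(1-s)a=a\cdot\xi a',
\end{align*}
where $\xi=(1-\epsilon s)(q-q^{-1})(1-s)\in\F_\ell[E]$. This element has at
most eight terms, and its part supported on $A_n$ is
\[
q-q^{-1}+\epsilon\,sqs-\epsilon\,sq^{-1}s .
\]
By the choice of $q$, and since $q$ has odd order, the coefficient of $q$ is
$1$. By Lemma~\ref{lem:faithful} and the non-degeneracy of the pairing we can
choose $a$ and $a'$ with $a\cdot\xi a'\ne0$. Then four translates of the set
$\{u:f(u)\ne0\}$ cover $H_1(\Sigma_n;\F_\ell)$, so this set contains at least a
quarter of all classes.

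It follows that the average over $u$ of $\#\{q:v(u)\cdot qv(u)\ne0\}$ is at
least $\frac3{20}n^b$, which exceeds $n^b/8$.
\end{proof}

\section{Coverings with equal covering spectra for every metric}
\label{Sec:Example}

In this section we prove Theorem~\ref{thm:example}. We keep the notation of the
previous section and fix the odd integer $d>1$. Let $p\ge5$ be a prime, which
will be taken large in terms of $N$ and $d$, and put $n=p^5$. Define
\[
K=\Phi_2\Lambda_p\cap\Phi_d\Lambda_n,\qquad G=\Gamma/K,\qquad M=K\bs\tN,
\]
and
\[
V=\Lambda_p/\Phi_2\Lambda_p=H_1(\Sigma_p;\F_2),\qquad
W=\Lambda_n/\Phi_d\Lambda_n=H_1(\Sigma_n;\Z/d\Z).
\]
The group $\Lambda_n$ has odd index in $\Lambda_p$, so it maps onto $V$. Since
$V$ and $W$ have coprime orders, we get $\Lambda_n/K=V\times W$ and an exact
sequence
\[
1\longrightarrow V\times W\longrightarrow G\longrightarrow Q_n
\longrightarrow1 .
\]
We regard $V$ and $W$ as normal subgroups of $G$, and write them additively
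when they are viewed as modules.

Choose an element $s$ of order $2$ in $Q_n$. Its image in $Q_p$ also has order
$2$, because $\Lambda_p/\Lambda_n$ has odd order. The $d$th power $h_0$ of any
lift of $s$ to $G$ is a lift of $s$ with $h_0^2\in V$. For $u\in V$ the square
of $uh_0$ is the element $h_0^2+(1-s)u$ of $V$, as $V$ has exponent $2$. By
Proposition~\ref{prop:spread} we can therefore choose a lift $h$ of $s$ such
that
\[
v=h^2\in V\quad\text{is spread.}
\]
In particular $v\ne0$, so $h$ has order $4$.

By the same proposition and the Chinese remainder theorem, there is a class
$z\in(1-s)H_1(\Sigma_n;\Z)$ whose reduction modulo each prime divisor of $d$ is
spread. Let $w\in W$ be the reduction of $z$ modulo $d$. Then $w$ has order
$d$, and $sz=-z$ gives $hwh^{-1}=w^{-1}$. No metric has been used in making
these choices.

\begin{prop}\label{prop:estimates}
There is a constant $c$, depending only on $N$ and $d$, such that the following
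hold for every prime $p\ge5$ and every normalized metric $g$ on $N$:
\begin{enumerate}
\item $K$ is generated by elements of length at most $cp^5$;
\item $\lambda_g(h)\le cp^{b+5}$;
\item $2\lambda_g(h^2)+1\ge\frac13p^{b/4}$;
\item $2\lambda_g(w^jh^{2i})+1\ge\frac13p^{5b/4}$ whenever $w^j\ne1$.
\end{enumerate}
\end{prop}

\begin{proof}
All implied constants will depend only on $N$ and $d$. Choose $x_0$ with
$\Gamma(x_0,2)=\Gamma$, and call $|\gamma|=\dist(x_0,\gamma x_0)$ the
\emph{norm} of $\gamma$. The norm is subadditive and invariant under inversion,
and $m_g(\gamma)\le|\gamma|$.

If every coset of a subgroup of $\Gamma$ has a representative of norm at most
$D$, then the Schreier generators of that subgroup have norm at most $2D+2$.
For $\Theta$ we can take $D=2I$, so $\Theta$ is generated by elements of norm
$O(1)$. Some $b$ of them map to a basis of $A_p$, and these generate the
$p$-group $A_n$. Hence every coset of $\Lambda_n$ in $\Gamma$, and so also
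every coset of $\Lambda_p$, has a representative of norm $O(n)$. It follows
that $\Lambda_p$ and $\Lambda_n$ have generating sets $X$ and $Y$,
respectively, whose elements have norm $O(n)$.

(1) The elements $y^{2d}$ and $[y,y']$ with $y,y'\in Y$ generate
$\Phi_{2d}\Lambda_n$ as a normal subgroup of $\Lambda_n$. We have
$\Lambda_n/\Phi_{2d}\Lambda_n=U\times W$ with $U=H_1(\Sigma_n;\F_2)$, and
$K/\Phi_{2d}\Lambda_n$ is the kernel of $U\to V$. The covering
$\Sigma_n\to\Sigma_p$ is regular of odd degree, so by the transfer $V$ is the
module of coinvariants of $U$ under $\Lambda_p$. The kernel of $U\to V$ is
therefore spanned by the elements $(x-1)\bar y$, where $x\in X$ and $\bar y$ is
the image in $U$ of some $y\in Y$. Such an element is the image of $[x,y]^d$ in
$U\times W$. Thus $K$ is generated by conjugates of the elements $y^{2d}$,
$[y,y']$ and $[x,y]^d$. These all have length $O(n)=O(p^5)$.

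(2) Let $\gamma_0\in\Gamma$ be a lift of $s$ of norm $O(n)$. The image of $Y$
spans $V$, which has dimension $2+eIp^b$. Multiplying $\gamma_0$ by at most
this many elements of $Y$, we obtain an element $\gamma$ of norm $O(p^{b+5})$
with $\phi(\gamma)=ah$ for some $a\in W$. Write $d=2j+1$. Since $h^2$ commutes
with $W$, we have $(ah)^d=a'h^d$, where
\[
a'=(j+1)a+j\,sa=(1-s)(j+1)a\in W .
\]
This shows that $(ah)^d$ is the conjugate of $h^d=h^{\pm1}$ by $(j+1)a\in W$.
Hence $\lambda_g(h)\le d\,|\gamma|=O(p^{b+5})$.

(3) If $\phi(\gamma)=h^2$, then $\gamma\in\Lambda_p$ and its class in
$H_1(\Sigma_p;\F_2)$ is the spread class $v$. Apply
Proposition~\ref{prop:long}.

(4) If $\phi(\gamma)=w^jh^{2i}$, then $\gamma\in\Lambda_n$ and its class in
$H_1(\Sigma_n;\Z)$ has the form $jz+dz'$. Let $j_0=\gcd(j,d)$, which is less
than $d$, and let $\ell$ be a prime dividing $d/j_0$. Then $\ell$ does not
divide $j/j_0$, so $(j/j_0)z+(d/j_0)z'$ has spread reduction modulo $\ell$.
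Hence $jz+dz'$ is spread, and Proposition~\ref{prop:long} applies with
$n=p^5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Since $b\ge34$, we have $b/4>5$ and $5b/4>b+5$. By
Proposition~\ref{prop:estimates} we can fix $p$ so large that, with $R=cp^5$,
every normalized metric $g$ satisfies
\[
\lambda_g(h^2)>2R
\qquad\text{and}\qquad
\lambda_g(w^jh^{2i})>\lambda_g(h)\quad\text{whenever }w^j\ne1 .
\]
Then also $\lambda_g(h)\ge\frac12\lambda_g(h^2)>R$.

Let $g$ be any metric on $N$. Scaling $g$ does not affect the equality of
covering spectra, so we may assume that $g$ is normalized. Let $k$ divide $d$.
Every element of $H_k$ has the form $w^jh^i$. If $i$ is odd, this element is
conjugate to $h^{\pm1}$, because $w^rh^iw^{-r}=w^{2r}h^i$ and $d$ is odd. Thus
$\lambda_g>R$ on $H_k-\{1\}$, and Lemma~\ref{lem:scales} gives
\[
\Jump(\Gamma_{H_k})=\Jump(K)\cup\Jump(H_k).
\]
The only non-trivial element of $H_k$ on which $\lambda_g$ can be smaller than
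$\lambda_g(h)$ is $h^2$. Moreover, $H_k$ is generated by $h$ and $w^{d/k}h$, on
which $\lambda_g$ takes the value $\lambda_g(h)$. Consequently
\[
\Jump(H_k)=
\begin{cases}
\{\lambda_g(h^2),\lambda_g(h)\}&\text{if }\lambda_g(h^2)<\lambda_g(h),\\
\{\lambda_g(h)\}&\text{otherwise.}
\end{cases}
\]
This set does not depend on $k$, so by \eqref{eq:covspec} neither does
$\CovSpec(H_k\bs M)$.

Finally, if $H_1=\langle h\rangle$ contained a non-trivial normal subgroup of
$G$, then $v=h^2$ would be central. We would have $v\cdot qv=v\cdot v=0$ for
all $q\in A_p$, whereas $v$ is spread.
\end{proof}

\begin{rem}[Dependence on the dimension]
The covering $M\times S^2\to N\times S^2$ has the same groups $\Gamma$ and $G$
and the same map $\phi$. By Theorem~\ref{thm:DGS}, condition (C) fails there
for any two distinct groups $H_k$. So no criterion that involves only
$\Gamma$, $\Gamma_H$ and $\Gamma_{H'}$ can describe (C) in all dimensions.
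\end{rem}

\section{Jump equivalence and wreath products}\label{Sec:Wreath}

In this group theoretic section we show that non-conjugate subgroups always
fail to be jump equivalent in a suitable finite extension of $G$, and we deduce
Theorem~\ref{thm:rigid}(a). The extension is modeled on the affine groups of
\cite[Proposition 7.6]{DGS1}, with a power of a perfect group in the place of
the vector space.

Conjugate subgroups give isometric quotients and so satisfy (C). For the
converse, suppose that $H$ and $H'$ are not conjugate and that $\#H\ge\#H'$.
Then no conjugate of $H$ has a fixed point on $\Omega=G/H'$. Let $B$ be the
alternating group on five letters, and put
\[
\widehat G=B^\Omega\rtimes G .
\]
We regard $G$ as a subgroup of $\widehat G$. Let
$\rho\colon\widehat G\to G$ be the projection, and write
$\widehat J=\rho^{-1}(J)$ for a subgroup $J$ of $G$. Let $\widehat S$ be the set
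of all conjugates in $\widehat G$ of elements of $G$.

\begin{lem}\label{lem:wreath}
For every conjugate $J$ of $H$ we have
$\langle\widehat J\cap\widehat S\rangle=\widehat J$. On the other hand,
$\langle\widehat{H'}\cap\widehat S\rangle\ne\widehat{H'}$.
\end{lem}

\begin{proof}
The subgroup $\langle\widehat J\cap\widehat S\rangle$ is normal in $\widehat J$
and contains $J$. Each factor of $B^\Omega$ is conjugate under $J$ to a
different factor, with which it commutes. Its image in
$\widehat J/\langle\widehat J\cap\widehat S\rangle$ is therefore abelian, and
hence trivial since $B$ is perfect. This proves the first statement.

Since $H'$ fixes the point $\omega=H'$ of $\Omega$, the map $fx\mapsto f(\omega)$,
for $f\in B^\Omega$ and $x\in H'$, is a surjective homomorphism
$\widehat{H'}\to B$. An element of $\widehat{H'}\cap\widehat S$ has the form
$fxf^{-1}$ with $f\in B^\Omega$ and $x\in H'$, so it lies in the kernel.
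\end{proof}

The map $\phi$ need not lift to a surjection $\Gamma\to\widehat G$, but under
the hypothesis of Theorem~\ref{thm:rigid}(a) it does so on a suitable normal
subgroup. To see this we use two results on hyperbolically embedded subgroups
in the sense of \cite{DGO}. The definition of that notion will not be needed.

\begin{thm}[Maher and Sisto {\cite[Theorem 1]{MS}}]\label{thm:MS}
Let $\Gamma$ be an acylindrically hyperbolic group with no non-trivial finite
normal subgroup. Let $\mu$ be a probability measure whose support is finite and
generates $\Gamma$ as a semigroup, and fix $k\ge1$. With probability tending to
$1$ as $n\to\infty$, the end points of $k$ independent $\mu$-random walks of
length $n$ freely generate a hyperbolically embedded subgroup.
\end{thm}

\begin{thm}[Sun {\cite[Theorem 2.5]{Sun}}]\label{thm:Sun}
Let $F$ be a hyperbolically embedded subgroup of a group $\Gamma$. There is a
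finite subset of $F-\{1\}$ such that, for every normal subgroup $F'$ of $F$
disjoint from it, the normal closure $P$ of $F'$ in $\Gamma$ is the free
product of the groups $tF't^{-1}$, with $t$ ranging over some left transversal
of $FP$ in $\Gamma$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:rigid}(a)]
With $H$ and $H'$ as above, it suffices by Theorem~\ref{thm:criterion} to show
that $\Gamma_H$ and $\Gamma_{H'}$ are not jump equivalent.

Apply Theorem~\ref{thm:MS} with $k=\#\widehat G$ and $\mu(1)>0$. The images of
the walks in $G$ become equidistributed, so they take any prescribed values
with probability tending to $(\#G)^{-k}$. Hence there is a hyperbolically
embedded free subgroup $F$ with a basis $(a_x)_{x\in\widehat G}$ such that
$\phi(a_x)=\rho(x)$. Define $\psi\colon F\to\widehat G$ by $\psi(a_x)=x$, so
that $\rho\psi=\phi$ on $F$.

Let $n\equiv1\pmod{\#\widehat G}$, and let $F'$ be the normal closure in $F$ of
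the elements $a_x^n$. Then $\psi(F')=\widehat G$. As $F/F'$ is a free product of
cyclic groups of order $n$, the group $F'$ contains no non-trivial word of
length less than $n$. So for large $n$ the conclusion of
Theorem~\ref{thm:Sun} holds for the normal closure $P$ of $F'$. Put
$S_0=F'\cap\psi^{-1}(\widehat S)$. Let $S\subset T$ be the sets of conjugates
in $\Gamma$ of the elements of $S_0$ and of $F'$, respectively.

If $J$ is a conjugate of $H$, then $\psi$ maps $F'\cap\Gamma_J$ onto
$\widehat J$, with kernel contained in $S_0$. By Lemma~\ref{lem:wreath}, the
group $F'\cap\Gamma_J$ is generated by $S_0\cap\Gamma_J$. Conjugating back to
$\Gamma_H$, we find $\langle\Gamma_H\cap S\rangle=\langle\Gamma_H\cap T\rangle$.

Define $\Psi\colon P\to\widehat G$ on the free factors by
$\Psi(tft^{-1})=\phi(t)\psi(f)\phi(t)^{-1}$. Then $\rho\Psi=\phi$ on $P$, and
each factor maps onto $\widehat G$, so
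$\Psi(\Gamma_{H'}\cap T)=\widehat{H'}$. Every element of $\Gamma$ lies in
$PtF$ for some $t$ in the transversal, and $S_0$ is stable under conjugation by
$F$. Hence $\Psi(S)\subset\widehat S$. By Lemma~\ref{lem:wreath} we get
$\Psi(\langle\Gamma_{H'}\cap S\rangle)\ne\widehat{H'}$, and so
$\langle\Gamma_{H'}\cap S\rangle\ne\langle\Gamma_{H'}\cap T\rangle$.
\end{proof}

\section{Surfaces of small and of large genus}\label{Sec:Genus}

In this final section we prove the remaining parts of Theorem~\ref{thm:rigid}
and deduce Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:rigid}(b)]
If $\Gamma$ is abelian, then Proposition~\ref{prop:weak} applies. This leaves
the Klein bottle, whose group is generated by the maps $\alpha(x,y)=(x,y+1)$
and $\beta(x,y)=(x+1,-y)$ of $\R^2$. A subgroup of finite index has the form
$\Lambda=\langle\alpha^n,\alpha^j\beta^k\rangle$, with $n,k\ge1$ and $j$
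determined modulo $n$. Conjugation by $\beta$ replaces $j$ by $-j$, and for odd
$k$ conjugation by $\alpha$ replaces $j$ by $j+2$. We may assume that
$0\le j\le n/2$. We must show that the jumps of $\Lambda$ determine $n$ and
$k$, that they determine $j$ if $k$ is even, and that they determine the parity
of $j$ if $k$ is odd and $n$ is even.

Consider the metrics $f(y)^2dx^2+t^2dy^2$, where $f\ge1$ is smooth, even and of
period $1$, and $0<t<1/n$. The element $\alpha^i$ has length $|i|t$, and
$\alpha^i\beta^l$ has length at least $|l|$. For $f=1$ the jumps of $\Lambda$
are $nt$ and $\sqrt{k^2+j^2t^2}$ if $k$ is even, and they are $nt$ and $k$ if
$k$ is odd. Letting $t$ vary, we recover $n$ and $k$, and also $j$ for even
$k$.

Now let $k$ be odd and $n$ even, and choose $f$ equal to $1$ exactly on $\Z$.
Then $k$ is a jump if and only if some $\alpha^i\beta^{k}\in\Lambda$ has length
$k$. This means that $\alpha^i\beta^k$ preserves a line $y=y_0$ with
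$y_0\in\Z$, that is, that $i$ is even. Since $i\equiv j\pmod n$, we see that
$k$ is a jump if and only if $j$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conjugate subgroups are jump equivalent, so (2) implies (1) by Theorems
\ref{thm:DGS} and \ref{thm:rigid}(b). If $N$ is a surface with $\chi(N)<0$,
take $d=3$ in Theorem~\ref{thm:example}. The groups $H_1$ and $H_3$ satisfy
(C), and they violate (J) for $S=\{1\}$ and $T=\{x\in G:x^3=1\}$.
\end{proof}

For surfaces of large genus we realize Lemma~\ref{lem:wreath} on a graph, and
then replace the edges of the graph by thin tubes, as was done in \cite{DGS2}.
We return to the notation and assumptions of that lemma.

\begin{lem}\label{lem:graph}
There are a finite connected simple graph $X$ and a surjection
$\psi\colon\pi_1(X)\to\widehat G$ with the following property. Let
$\mathcal T\subset\pi_1(X)$ consist of the identity and the elements freely
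homotopic to a cycle with three edges. Then $\psi(\mathcal T)=\widehat S$, and
for every conjugate $J$ of $H$ the group $\psi^{-1}(\widehat J)$ is generated
by elements of $\mathcal T$.
\end{lem}

\begin{proof}
Let $Y$ be a triangulated closed $4$-manifold with fundamental group
$\widehat G$. After subdividing, each $x\in\widehat S-\{1\}$ is freely
homotopic to a simple closed edge path $\sigma_x$. After one more barycentric
subdivision, each $\sigma_x$ is a full subcomplex and every $3$-cycle in $Y$
bounds a simplex. For each $x$, glue a triangulated annulus to $Y$ along
$\sigma_x$. Choose it so that its other boundary component is a $3$-cycle and
none of its new edges joins two vertices of $\sigma_x$. The resulting complex
still has fundamental group $\widehat G$. Let $X$ be its $1$-skeleton and let
$\psi$ be induced by the inclusion.

A $3$-cycle of $X$ lies either in $Y$, where it is contractible, or in one of
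the annuli, where it is contractible or homotopic to $\sigma_x^{\pm1}$. Hence
$\psi(\mathcal T)=\widehat S$. The kernel of $\psi$ is normally generated by
the boundaries of the $2$-simplices, so it is generated by elements of
$\mathcal T$. The last assertion now follows from Lemma~\ref{lem:wreath}.
\end{proof}

To \emph{attach a tube} to a surface is to remove two open discs and glue in a
cylinder, with no condition on orientations. Suppose that $N$ is obtained from
$N_0$ by attaching $r$ tubes within one disc $D$. Collapsing what remains of
$D$ to a point, and each cylinder to its axis, gives a map from $N$ to the
wedge of $N_0$ and $r$ circles.

\begin{lem}\label{lem:tubes}
Let $x_1,\dots,x_r\in G$, and suppose that $N$ is a surface with
$\chi(N)\le-2r-4\#G$. Then $N$ is obtained from a closed connected surface
$N_0$ by attaching $r$ tubes within a disc, in such a way that, for a suitable
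base point, $\phi$ factors through the collapsing map and sends the $i$th
circle to $x_i$.
\end{lem}

\begin{proof}
Put $k=\#G$. A closed connected surface with $\chi\le-2k$ contains a disc with
$k$ holes whose standard generators $a_1,\dots,a_k$ are linearly independent in
the mod $2$ homology of the surface. Under any homomorphism to $G$, two of the
products $a_1\cdots a_i$ with $0\le i\le k$ have the same image. So the kernel
contains some $a_{i+1}\cdots a_j$ with $i<j$, and this element is represented
by a two-sided non-separating simple closed curve. Cut along the curve and cap
off with two discs. This raises $\chi$ by $2$, and the $G$-covering extends
over the discs, though it may become disconnected.

After doing this $r+k$ times, we have written $N$ as a closed connected surface
$N'$ with $r+k$ tubes, and $\phi$ factors through the free product of
$\pi_1(N')$ and one infinite cyclic group for each tube. As $\phi$ is onto, $G$
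is generated by the images of $\pi_1(N')$ and of some $k$ of the cyclic groups.
Let $N_0$ be $N'$ with these $k$ tubes attached. The corresponding $G$-covering
$M_0\to N_0$ is connected, and $M$ is obtained from $M_0$ by attaching the
$G$-orbits of $r$ tubes, the $i$th of which joins small discs about two points
$y_i$ and $y_i'$.

Fix a disc $D\subset N_0$ and a lift $\widetilde D\subset M_0$. Since $M_0$ is
connected, an isotopy of $N_0$, lifted to $M_0$, moves each $y_i$ into
$\widetilde D$ and each $y_i'$ into $x_i\widetilde D$. Now take the base point
in $\widetilde D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}(c)]
There are finitely many pairs of subgroups of $G$, so it suffices to find a
constant for one non-conjugate pair with $\#H\ge\#H'$. Take $X$ and $\psi$ from
Lemma~\ref{lem:graph}, and give the edges of $X$ length $1$. A maximal tree
determines a free basis $f_1,\dots,f_r$ of $\pi_1(X)$. Suppose that
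$\chi(N)\le-2r-4\#G$, and apply Lemma~\ref{lem:tubes} with
$x_i=\rho\psi(f_i)$.

We can then view $N$ as assembled from a sphere with holes for each vertex of
$X$, a cylinder for each edge, and a copy of $N_0-D$ glued to an extra hole at
the base vertex. Here the pieces over the maximal tree make up what remains of
$D$. Collapsing the vertex pieces to points and the cylinders to edges gives a
map $\kappa\colon N\to N_0\vee X$. The induced map
$\kappa_*\colon\Gamma\to\pi_1(N_0)*\pi_1(X)$ is onto, and its kernel is
normally generated by the core circles of the cylinders. Let
$\Psi\colon\Gamma\to\widehat G$ be $\kappa_*$ followed by the homomorphism that
equals $\psi$ on $\pi_1(X)$ and is induced by $\phi$ on $\pi_1(N_0)$, with
values in $G\subset\widehat G$. Then $\rho\Psi=\phi$.

Choose $L>4$ so that every element of $\widehat G$ is the image under $\psi$ of
a based loop with fewer than $L/2$ edges. Give $N_0$ a metric with systole
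greater than $L$. There is a metric $g$ on $N$ such that:
\begin{enumerate}
\item[(i)] $\kappa$ does not increase lengths;
\item[(ii)] the core circles have length less than $1$;
\item[(iii)] every closed path in $X$ with $k\ge1$ edges is, up to
parametrization, the image of a loop of length at most $1.1k$.
\end{enumerate}
Indeed, take thin flat cylinders of length $1$ and vertex pieces of small
diameter. On $N_0-D$ take $\kappa$ to be smooth, and constant near the
boundary, and extend the metric so that it dominates the pullback of the metric
of $N_0$.

Suppose that $m_g(\gamma)<L$. Loops in $N_0$ of length less than $L$ are
contractible. So by (i), the element $\kappa_*\gamma$ is conjugate to some
$f\in\pi_1(X)$ that is freely homotopic to a closed path with at most
$m_g(\gamma)$ edges. In particular, $m_g(\gamma)<4$ implies that
$f\in\mathcal T$ and $\Psi(\gamma)\in\widehat S$.

By Lemma~\ref{lem:wreath} it follows that
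$\Psi(\Fil^4\Gamma_{H'})\ne\widehat{H'}$. By (iii) and the choice of $L$ we have
$\Psi(\Fil^L\Gamma_{H'})=\widehat{H'}$. Hence $\Gamma_{H'}$ has a jump in the
interval $[4,L)$.

Now let $\gamma\in\Gamma_H$ have length less than $L$. Choose $\tau\in\Gamma$
such that $f=\kappa_*(\tau\gamma\tau^{-1})$ lies in $\pi_1(X)$, and put
$J=\phi(\tau)H\phi(\tau)^{-1}$. Then $f\in\psi^{-1}(\widehat J)$, so by
Lemma~\ref{lem:graph} it is a product of elements of
$\mathcal T\cap\psi^{-1}(\widehat J)$. By (iii), each of these is the image
under $\kappa_*$ of an element of $\Gamma_J$ of length less than $4$. By (ii)
we have $\ker\kappa_*\subset\Fil^4\Gamma_J$. Hence
$\tau\gamma\tau^{-1}\in\Fil^4\Gamma_J$, and so $\gamma\in\Fil^4\Gamma_H$. Thus
$\Gamma_H$ has no jump in $[4,L)$, and (C) fails.
\end{proof}

\end{document}
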